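\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Weight Shiftings for Quaternionic Automorphic Forms via Multiplication of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a totally definite quaternion algebra over a totally real field $F$, and let $p$ be an odd prime at which neither ramifies. Reduzzi proved that, under suitable conditions on the weight, a mod $p$ Hecke eigensystem on $D^{\times}$ persists when each entry of the weight is raised by $p^{\beta}-1$ or by $p^{\beta}+1$. We give a short proof, under weaker hypotheses, which uses neither differential operators nor the irreducibility of any representation. Two multiplication maps in a polynomial ring exhibit the old weight as a subquotient of the new one.
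\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a totally definite quaternion algebra over a totally real field $F$. Fix an odd prime $p$ that does not ramify in $F$ and above which $D$ splits. This paper gives a simpler proof of the main theorem of Reduzzi's article \cite{Re} (Theorem 4.10 there). That theorem provides congruences modulo $p$ between eigenforms on $D^{\times}$ of the same level and of different holomorphic weights. Such congruences are of interest in connection with the Serre weight conjectures of \cite{BDJ}.

For elliptic modular forms, the theta operator and the Hasse invariant raise the weight by $p+1$ and $p-1$ respectively; their analogues for geometric Hilbert modular forms are studied in \cite{AG}. In group cohomology, Ash and Stevens (\cite{AS}) obtain the first shifting from the Dickson polynomial $XY^{p}-X^{p}Y$. The second is obtained by Edixhoven and Khare (\cite{EK}) in weight two, and by Reduzzi (\cite{Re0}) in weights $3,\dots,p+1$, the latter by means of Serre's derivation $X^{p}\partial_X+Y^{p}\partial_Y$. More recently, Ghate and Jana (\cite{GJ}) have described cokernels of twisted Dickson and Serre operators, while Wiersema (\cite{Wi}) and Yang (\cite{Ya}) have compared the constituents of different weights through identities in the Grothendieck group.

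The proof in \cite{Re}, which is the only one of the full theorem known to us, embeds the reduction of the old weight in that of the new one. The embedding is a composite of twisted Dickson operators and twisted derivations. Since the derivations have kernels in general, its injectivity is the main point. This is deduced, separately under two sets of hypotheses, from the irreducibility of twisted tensor products of small symmetric powers (\cite{St}).

However, the formation of automorphic forms on $D^{\times}$ is exact in the weight, so a subquotient serves as well as a submodule, and it is easier to find. Consider the case $F=\Q$, and let $M_n$ be the space of binary forms of degree $n$ over $\F_p$. There are two $GL_2(\F_p)$-equivariant maps
\[
M_n\longleftarrow M_{n-1}\otimes M_1\longrightarrow M_{n+p-1},
\]
sending $A\otimes X+B\otimes Y$ to $AX+BY$ and to $AX^{p}+BY^{p}$. If $1\le n<p$, the first is onto, and the second is one-to-one because $AX^p$ and $BY^p$ have no monomial in common. We shall see that this argument works for all the embeddings of $F$ at once.

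The paper has two parts: section 2 constructs the subquotient, and section 3 transfers it to automorphic forms. The simplifications with respect to \cite{Re} are the following: (1) the derivations and the irreducibility theorem are replaced by a comparison of monomials; (2) no cases need to be distinguished, either among the hypotheses or among the residue degrees; (3) the new central character is given by a formula.

The individual tools are not new. The twisted Dickson polynomials are those of \cite[3.3.1]{Re}. Our surjection is the one in Glover's exact sequence (\cite{Gl}), and our injection is the classical device that places a twisted tensor product inside a symmetric power (cf.\ \cite[2.2]{Ro}). Following eigensystems through the constituents of a weight is a standard method (\cite{AS1}, \cite{BDJ}). As in \cite{Re}, we return to characteristic zero by the lemma of Deligne and Serre. Our contribution is the combination in Proposition \ref{key}.

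To state the result, index the entries of a weight by the $p$-adic embeddings $s$ of $F$. Fix any integer $\beta\ge1$, and put $s^{*}=\sigma^{-\beta}\circ s$, where $\sigma$ is the arithmetic Frobenius. Choose $a_s\in\{p^{\beta}-1,p^{\beta}+1\}$ for every $s$. We prove (Theorem \ref{main}):

\bigskip

\textbf{Theorem }\textit{Let $(\vec k,w)$ be a holomorphic weight such that $k_s>2$ and $k_{s^{*}}\le p^{\beta}+1$ whenever $a_s=p^{\beta}-1$. At a small enough level, every Hecke eigensystem of weight $(\vec k,w)$ is congruent to one of weight $(\vec k+\vec a,\,w+p^{\beta}-1)$, of the same level and with a congruent central character.}

\bigskip

This contains Theorem 4.10 of \cite{Re} under either of its alternative hypotheses (Corollary \ref{original}).

\bigskip

\textit{Conventions} Groups act on the left. A subquotient is a quotient of a submodule. A bar denotes reduction modulo the maximal ideal of the coefficient ring.

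\part{Subquotients of $GL_2(\cO_F/p\cO_F)$-modules}

\section{Twisted symmetric powers}

Let $f_1,\dots,f_r$ be the residue degrees of the primes of $F$ above $p$, and let $E$ be the unramified extension of $\Q_p$ whose degree is their least common multiple. Write $\cO$ for its ring of integers, $\F=\cO/p\cO$ for its residue field, and $\sigma$ for its arithmetic Frobenius. The set $I$ of embeddings $F\to E$ has $[F:\Q]$ elements. Each $s\in I$ induces ring homomorphisms $s:\cO_F\otimes\Z_p\to\cO$ and $\bar s:\cO_F/p\cO_F\to\F$.

Throughout the paper we fix an integer $\beta\ge1$ and a subset $J\subseteq I$, and we set
\[
Q=p^{\beta},\qquad s^{*}=\sigma^{-\beta}\circ s,\qquad
a_s=\begin{cases}Q-1&\text{if }s\in J,\\ Q+1&\text{if }s\notin J.\end{cases}
\]
The map $s\mapsto s^{*}$ is a permutation of $I$, possibly with fixed points, and
\begin{equation}\label{frob}
\overline{s^{*}}(x)^{Q}=\bar s(x)\qquad\text{for all }x\in\cO_F/p\cO_F .
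\end{equation}

\subsection{The Frobenius substitution and the Dickson invariants}

The group $G=GL_2(\cO_F/p\cO_F)$ acts on $R=\F[X_s,Y_s:s\in I]$ by $\F$-algebra automorphisms, according to the rule for row vectors
\begin{equation}\label{action}
(\gamma X_s,\ \gamma Y_s)=(X_s,\ Y_s)\cdot\bar s(\gamma).
\end{equation}
For $\vec n\in\Z_{\ge0}^{I}$, let $R_{\vec n}$ be the $G$-module of polynomials that are homogeneous of degree $n_s$ in $X_s,Y_s$ for every $s$. Thus $R_{\vec n}=\bigotimes_s\Sym^{n_s}\F^2$, with $G$ acting on the factor of index $s$ through $\bar s$. Write $\det_s$ for the character $\bar s\circ\det$ of $G$.

Define an $\F$-algebra endomorphism $\Phi$ of $R$, and elements $\Theta_s\in R$, by
\[
\Phi(X_s)=X_{s^{*}}^{Q},\qquad \Phi(Y_s)=Y_{s^{*}}^{Q},\qquad
\Theta_s=X_sY_{s^{*}}^{Q}-Y_sX_{s^{*}}^{Q}.
\]
Since $Q>1$, we have $\Theta_s\ne0$ even when $s^{*}=s$.

\begin{lemma}\label{equiv}
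For every $\gamma\in G$ we have $\gamma\circ\Phi=\Phi\circ\gamma$ and $\gamma\Theta_s=\det_s(\gamma)\,\Theta_s$.
\end{lemma}

\textbf{Proof }Write (\ref{action}) for $s^{*}$ and raise its entries to the $Q$th power. By (\ref{frob}), we find that $\gamma$ multiplies the row $(X_{s^{*}}^{Q},Y_{s^{*}}^{Q})$ by $\bar s(\gamma)$, just as it does the row $(X_s,Y_s)$. This proves the first equality on the generators of $R$. It also proves the second, as $\Theta_s$ is the determinant of these two rows. $\blacksquare$

\subsection{Two multiplication maps}

Let $\vec e\in\{0,1\}^{I}$ be the indicator vector of $J$, and put
\[
\Theta=\prod\nolimits_{s\notin J}\Theta_s,\qquad \delta=\prod\nolimits_{s\notin J}\det\nolimits_s .
\]

\begin{proposition}\label{key}
Let $\vec n\in\Z_{\ge0}^{I}$ satisfy $n_s\ge1$ and $n_{s^{*}}<Q$ for all $s\in J$. Then the formulae $\mu(P\otimes L)=PL$ and $\nu(P\otimes L)=\Theta\, P\,\Phi(L)$ define $G$-homomorphisms
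\[
R_{\vec n}\overset{\mu}{\longleftarrow}R_{\vec n-\vec e}\otimes R_{\vec e}
\overset{\nu}{\longrightarrow}R_{\vec n+\vec a}\otimes\delta^{-1},
\]
with $\mu$ surjective and $\nu$ injective. In particular, $R_{\vec n}$ is a subquotient of $R_{\vec n+\vec a}\otimes\delta^{-1}$.
\end{proposition}

\textbf{Proof }Compare the multidegree of $\Theta P\Phi(L)$ with $\vec n$. Every $s\in I$ contributes $Q$ at the index $s^{*}$, through $\Phi(L)$ if $s\in J$ and through $\Theta_s$ otherwise. At the index $s$ it contributes $-1$ in the first case and $+1$ in the second. The total is $\vec a$, so $\nu$ has the stated target. Both maps are equivariant, by Lemma \ref{equiv} and because $G$ acts by algebra automorphisms.

Every monomial of multidegree $\vec n$ is divisible by one of multidegree $\vec e$, so $\mu$ is surjective.

Now let $P\in R_{\vec n-\vec e}$ and $L\in R_{\vec e}$ be monomials, so that $L=\prod_{s\in J}L_s$ with $L_s\in\{X_s,Y_s\}$. For $s\in J$, the exponent of $X_{s^{*}}$ in $P$ is at most $n_{s^{*}}<Q$. Therefore
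\[
L_s=X_s\quad\Longleftrightarrow\quad X_{s^{*}}^{Q}\text{ divides }P\,\Phi(L).
\]
Hence the monomial $P\,\Phi(L)$ determines $L$, and then $P$. The linear map $P\otimes L\mapsto P\,\Phi(L)$ thus sends a basis to distinct monomials, and is injective. It remains so after multiplication by the non-zero element $\Theta$ of the domain $R$. $\blacksquare$

\part{Congruences between automorphic forms}

\section{Shiftings for holomorphic weights}

We keep the notation of section 2. The setting below is that of \cite[4.2]{Re}; see also \cite[\S1]{Ta}, where the argument for Lemma \ref{exact} can be found.

\subsection{Spaces of automorphic forms}\label{spaces}

Put $\widehat D^{\times}=(D\otimes_F\mathbb{A}_F^{\infty})^{\times}$, and let $Z=(\mathbb{A}_F^{\infty})^{\times}$ be its center. Choose a maximal order $\cO_D$, and identify $(\cO_D)_v$ with $M_2(\cO_{F_v})$ at the finite places where $D$ splits. The level is a compact open subgroup $U=\prod_vU_v$ of $\prod_v(\cO_D)_v^{\times}$ whose component above $p$ is $U_p=GL_2(\cO_F\otimes\Z_p)$. We make the standing assumption of \cite{Re} that $U$ is \textit{small enough}, meaning that $p$ divides the order of none of the finite groups
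\[
\Gamma_t=(UZ\cap t^{-1}D^{\times}t)/F^{\times},\qquad t\in\widehat D^{\times}.
\]

A \textit{Hecke character} is a continuous homomorphism $\psi:Z/F^{\times}\to\cO^{\times}$. Let $V$ be a finitely generated $\cO$-module on which $U$ acts linearly through $U_p$. We say that $V$ and $\psi$ are \textit{compatible} if $U\cap Z$ acts on $V$ by $\psi^{-1}$. In that case we extend the action to $UZ$ by letting $Z$ act by $\psi^{-1}$. Compatibility with $\psi$ passes to subquotients of $V$.

\begin{definition}
For $V$ compatible with $\psi$, let $S_{\psi}(V)$ be the $\cO$-module of functions $f:D^{\times}\backslash\widehat D^{\times}\to V$ such that $f(xh)=h^{-1}f(x)$ for all $x\in\widehat D^{\times}$ and $h\in UZ$.
\end{definition}

Fix a set $\Sigma$ of finite places, containing those above $p$, outside which $D$ splits and $U_v=GL_2(\cO_{F_v})$. The polynomial algebra $\T=\cO[T_v,S_v:v\notin\Sigma]$ acts on $S_{\psi}(V)$. Here $T_v$ and $S_v$ correspond to the double $U_v$-cosets of $\mathrm{diag}(\varpi_v,1)$ and $\mathrm{diag}(\varpi_v,\varpi_v)$, for a uniformizer $\varpi_v$, and a double coset $\coprod_ih_iU_v$ sends $f$ to $x\mapsto\sum_if(xh_i)$. This formula shows that $V\mapsto S_{\psi}(V)$ is a functor to $\T$-modules. If $pV=0$, then $S_{\psi}(V)$ depends on $\psi$ only through $\bar\psi$.

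\begin{lemma}\label{exact}
The functor $S_{\psi}$ is exact. If $V$ is free over $\cO$, then $S_{\psi}(V)$ is free of finite rank and $S_{\psi}(V)/pS_{\psi}(V)=S_{\psi}(\bar V)$.
\end{lemma}

\textbf{Proof }Evaluation at representatives $t$ of the finite set $D^{\times}\backslash\widehat D^{\times}/UZ$ identifies $S_{\psi}(V)$ with $\bigoplus_tV^{\Gamma_t}$, functorially in $V$. As $|\Gamma_t|$ is a unit of $\cO$, averaging shows that $V\mapsto V^{\Gamma_t}$ is exact. If $V$ is free, so is each $V^{\Gamma_t}$, and the last assertion follows from the exact sequence $0\to V\overset{p}{\to}V\to\bar V\to0$. $\blacksquare$

\subsection{Behavior of Hecke eigensystems in subquotients}

Below, $\cO'$ denotes the ring of integers of a finite extension of $E$. It is finite and free over $\cO$, so that $S_{\psi}(V\otimes_{\cO}\cO')=S_{\psi}(V)\otimes_{\cO}\cO'$. An \textit{eigensystem} with values in an $\cO$-algebra $A$ is an $\cO$-algebra homomorphism $\Omega:\T\to A$. It \textit{occurs} in a $\T\otimes_{\cO}A$-module if some non-zero element $f$ satisfies $Tf=\Omega(T)f$ for all $T\in\T$. We use the following classical fact.

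\begin{lemma}[Deligne--Serre, {\cite[Lemme 6.11]{DS}}]\label{lift}
Let $M$ be a $\T$-module that is free of finite rank over $\cO$. Every $\F$-valued eigensystem occurring in $M/pM$ is the reduction of an $\cO'$-valued eigensystem occurring in $M\otimes_{\cO}\cO'$, for some $\cO'$.
\end{lemma}

\begin{proposition}\label{transfer}
Let $W$ and $W'$ be free over $\cO$ and compatible with Hecke characters $\psi$ and $\psi'$ respectively. Suppose that $\bar\psi=\bar\psi'$ and that the $U$-module $\bar W$ is a subquotient of $\bar W'$. Then for every eigensystem $\Omega$ occurring in $S_{\psi}(W)$ there are a ring $\cO'$ and an eigensystem $\Omega'$ occurring in $S_{\psi'}(W'\otimes_{\cO}\cO')$ with $\bar\Omega'=\bar\Omega$.
\end{proposition}

\textbf{Proof }Let $\m$ be the maximal ideal $\ker\bar\Omega$ of $\T$. By Lemma \ref{exact}, an eigenvector for $\Omega$, divided by a suitable power of $p$, has non-zero image in $S_{\psi}(\bar W)$. So $S_{\psi}(\bar W)_{\m}\ne0$. By exactness, $S_{\psi}(\bar W)=S_{\psi'}(\bar W)$ is a subquotient of the $\T$-module $N=S_{\psi'}(\bar W')$, and hence $N_{\m}\neq0$. Since $N$ has finite length, $N_{\m}$ is a direct summand of $N$ killed by a power of $\m$. It therefore contains a non-zero element killed by $\m$; that is, $\bar\Omega$ occurs in $N$. Now apply Lemma \ref{lift} to $M=S_{\psi'}(W')$, for which $M/pM=N$. $\blacksquare$

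\subsection{Holomorphic weights and their characters}

A \textit{holomorphic weight} is a pair $(\vec k,w)\in\Z_{\ge2}^{I}\times\Z$ for which all the numbers $w_s=(w+1-k_s)/2$ are integers. It defines the $U_p$-module
\[
W_{(\vec k,w)}=\bigotimes\nolimits_{s\in I}\left(\Sym^{k_s-2}\cO^2\otimes\det\nolimits^{w_s}\right),
\]
where the action on the factor of index $s$ is through $s$. If $\tau$ denotes this representation, then $S_{\psi}(W_{(\vec k,w)}\otimes_{\cO}\cO')$ is the space called $S_{\tau,\psi}(U,\cO')$ in \cite{Re}.

Let $\Nm:(F\otimes\Q_p)^{\times}\to\Q_p^{\times}$ be the norm, and let $|\cdot|_v$ be the normalized absolute value of $F_v$. Consider the usual $p$-adic norm character
\[
\varepsilon:Z\longrightarrow\Z_p^{\times},\qquad
\varepsilon(z)=\Nm(z_p)\prod\nolimits_{v\nmid\infty}|z_v|_v .
\]
Its values are units because $\prod_{v\mid p}|z_v|_v=|\Nm(z_p)|_p$. On the open subgroup $\prod_v\cO_{F_v}^{\times}$, which contains $U\cap Z$, it equals $\Nm(z_p)$; in particular it is continuous. By the product formula, it takes values in $\{\pm1\}$ on $F^{\times}$.

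\begin{lemma}\label{character}
Let $(\vec k,w)$ and $(\vec k',w')$ be holomorphic weights with $w'=w+Q-1$, and let $\psi$ be a Hecke character compatible with $W_{(\vec k,w)}$. Then $\psi'=\psi\,\varepsilon^{1-Q}$ is a Hecke character compatible with $W_{(\vec k',w')}$, and $\bar\psi'=\bar\psi$.
\end{lemma}

\textbf{Proof }The integer $Q-1$ is even and divisible by $p-1$, so $\varepsilon^{1-Q}$ is trivial on $F^{\times}$ and trivial modulo $p$. An element $z\in U\cap Z$ acts on $W_{(\vec k,w)}$ by $\prod_ss(z_p)^{k_s-2+2w_s}=\varepsilon(z)^{w-1}$, which therefore equals $\psi(z)^{-1}$. Likewise it acts on $W_{(\vec k',w')}$ by $\varepsilon(z)^{w'-1}=\psi(z)^{-1}\varepsilon(z)^{Q-1}=\psi'(z)^{-1}$. $\blacksquare$

\subsection{Main theorem}

Recall that $\beta\ge1$ and $J\subseteq I$ are arbitrary, that $a_s$ equals $p^{\beta}-1$ on $J$ and $p^{\beta}+1$ elsewhere, and that $U$ is as in \ref{spaces}.

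\begin{theorem}\label{main}
Let $(\vec k,w)$ be a holomorphic weight such that
\begin{equation}\label{hyp}
k_s>2\quad\text{and}\quad k_{s^{*}}\le p^{\beta}+1\qquad\text{for all }s\in J,
\end{equation}
and let $\psi$ be a Hecke character compatible with $W=W_{(\vec k,w)}$. Put $w'=w+p^{\beta}-1$ and $\psi'=\psi\,\varepsilon^{1-p^{\beta}}$. Then $(\vec k+\vec a,w')$ is a holomorphic weight, $\psi'$ is a Hecke character compatible with $W'=W_{(\vec k+\vec a,w')}$, and $\bar\psi'=\bar\psi$.

For every eigensystem $\Omega$ occurring in $S_{\psi}(W)$, there are a finite extension of $E$, with ring of integers $\cO'$, and an $\cO'$-valued eigensystem $\Omega'$ occurring in $S_{\psi'}(W'\otimes_{\cO}\cO')$ such that $\bar\Omega'=\bar\Omega$.
\end{theorem}

\textbf{Proof }The number $(w'+1-k_s-a_s)/2$ equals $w_s$ if $s\in J$, and $w_s-1$ otherwise. So the new weight is holomorphic, and Lemma \ref{character} gives the assertions on $\psi'$. Moreover, setting $n_s=k_s-2$ and $\chi=\prod_s\det_s^{w_s}$, we have
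\[
\bar W=R_{\vec n}\otimes\chi,\qquad \bar W'=R_{\vec n+\vec a}\otimes\delta^{-1}\otimes\chi,
\]
with $U$ acting through its quotient $G$. Condition (\ref{hyp}) is exactly the hypothesis of Proposition \ref{key}. Hence $\bar W$ is a subquotient of $\bar W'$, and Proposition \ref{transfer} applies. $\blacksquare$

\bigskip

In \cite{Re}, the embeddings belonging to the $j$th prime above $p$ are labeled $\sigma_i^{(j)}$, with $i\in\Z/f_j\Z$ and $\sigma\circ\sigma_i^{(j)}=\sigma_{i+1}^{(j)}$. The corresponding entries of $\vec k$ and $\vec a$ are written $k_i^{(j)}$ and $a_i^{(j)}$.

\begin{corollary}[{\cite[Theorem 4.10]{Re}}]\label{original}
Let $w$ be odd and $1\le\beta\le\min_jf_j$. The conclusions of Theorem \ref{main} hold if (\ref{hyp}) is replaced by either of the following:

\begin{description}
\item[(*)] Whenever $a_i^{(j)}=p^{\beta}-1$, one has $2<k_i^{(j)}\le p+1$; if in addition $\beta<f_j$, one also has $k_{i-\beta}^{(j)}\le p+1$ and $a_{i+\beta}^{(j)}\ne p^{\beta}-1$.

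\item[(**)] All the entries of $\vec k$ satisfy $2<k_i^{(j)}\le p+1$.
\end{description}
\end{corollary}

\textbf{Proof }Let $s=\sigma_i^{(j)}\in J$. Then $s^{*}=\sigma_{i-\beta}^{(j)}$, which is $s$ itself if $\beta=f_j$. Either condition gives $k_s>2$ and $k_{s^{*}}\le p+1\le p^{\beta}+1$. $\blacksquare$

\begin{remark}
We end with two comparisons, which are not needed for the proofs above.

\begin{enumerate}
\item The embedding used in \cite{Re} can be recovered from Proposition \ref{key}. For a monomial $L=\prod_{s\in J}L_s$ of $R_{\vec e}$, put $\partial_L=\prod_{s\in J}\partial/\partial L_s$. The polarization $\pi(P)=\sum_L\partial_LP\otimes L$ is a $G$-map $R_{\vec n}\to R_{\vec n-\vec e}\otimes R_{\vec e}$ by the chain rule, and Euler's identity gives $\mu\circ\pi=\prod_{s\in J}n_s$. Under $(*)$ or $(**)$ this scalar is non-zero in $\F$, so $\nu\circ\pi$ is injective. As $Q$th powers have vanishing derivatives,
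\[
\nu\circ\pi=\Theta\cdot\prod\nolimits_{s\in J}\left(X_{s^{*}}^{Q}\,\partial_{X_s}+Y_{s^{*}}^{Q}\,\partial_{Y_s}\right),
\]
which is Reduzzi's operator.

\item Theorem \ref{main} restricts neither the parity of $w$, nor the size of $\beta$, nor the relative position of the elements of $J$. It also covers weights on which the above operator is not injective. For example, let $p$ be inert in a real quadratic field $F$, and take $\beta=2$, $J=I$ and $\vec k=(p+2,p+2)$. Then (\ref{hyp}) holds, although $\nu\circ\pi$ kills $\prod_sX_s^{p}$.
\end{enumerate}
\end{remark}

\end{document}
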